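\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ext}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dV}{\ext{\rm Vol}}
\newcommand{\cE}{{\mathcal E}_{\rm ren}}
\newcommand{\Eren}{E_{\rm ren}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The renormalized Yang--Mills energy formula]
{A Short Proof of the Renormalized Yang--Mills Energy Formula
on Poincar\'e--Einstein Six-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover, Latini, Waldron and Zhang used scattering theory to show that the
renormalized energy of a Yang--Mills connection on a Poincar\'e--Einstein
six-manifold is the integral of a pointwise conformal invariant. We prove
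this using only tensor identities and the divergence theorem. Conformal
invariance comes from the conservation law for the stress tensor.
Renormalization comes from an identity that holds exactly at every small
value of the cut-off, so no asymptotic expansion is needed. The argument
also removes both non-vanishing hypotheses from the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

The natural energies of a Poincar\'e--Einstein manifold usually diverge.
Their finite parts are of interest both in conformal geometry and in the
AdS/CFT correspondence~\cite{HS,Graham}. Since a finite part is defined by a
limiting process at infinity, it is useful to be able to trade it for a
convergent integral. For the Yang--Mills energy in six dimensions, such a
formula was discovered by Gover, Latini, Waldron and Zhang~\cite{GLWZ2}.
This article gives an elementary proof of their theorem. We start with the
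definitions and the earlier work.

\medskip

Let $A$ be a connection, with curvature $F$, on a vector bundle over a
Riemannian manifold $(M,g)$. Its \emph{current} and \emph{energy density}
are
\[
j[A,g]_b:=\nabla^aF_{ab}\, ,\qquad |F|^2_g:=-\Tr\big(F^{ab}F_{ab}\big)\, ,
\]
and $A$ is \emph{Yang--Mills} for $g$ when $j[A,g]=0$.

Now let $M^d$ be compact with boundary, and write $M_+$ for its interior. A
\emph{defining function} is a smooth function $\sigma$ that is positive
on~$M_+$ and vanishes to exactly first order along $\partial M$. A metric
$g_+$ on $M_+$ is \emph{Poincar\'e--Einstein} if $Ric^{g_+}=-(d-1)g_+$ and,
for a defining function $\sigma$, the \emph{compactified metric}
$g=\sigma^2g_+$ extends to a smooth metric on $M$. Every metric $\bar g$ in
the conformal class so induced on $\partial M$ is induced by a compactified
metric for which
\begin{equation}\label{geodesic}
|\ext\sigma|_g=1\quad\mbox{near }\partial M\, ,
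\end{equation}
and $\bar g$ determines this $\sigma$ near $\partial M$;
see~\cite[Lemma 5.2]{GL} or~\cite[Lemma 2.1]{Graham}. Such defining
functions are called \emph{geodesic}. Divergent integrals are regulated by
restricting them to $M_\ve:=\{\sigma>\ve\}$, with $\sigma$ geodesic.

\smallskip

The first quantity treated in this way was the volume. In even dimensions
its finite part is a multiple of the Euler characteristic plus the integral
of a pointwise conformal invariant. This is due to Anderson~\cite{Anderson}
when $d=4$, and to Chang, Qing and Yang~\cite{CQY} in general. Case, Khaitan,
Lin, Tyrrell and Yuan~\cite{CKLTY} later found a method that handles many
renormalized curvature integrals, and extended it to minimal
submanifolds~\cite{CKLTY2}. They build a conformal invariant in the
Fefferman--Graham ambient space and evaluate it on the Einstein metric,
where it is a multiple of the desired integrand plus a divergence. They then
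discard the divergence by adapting a parity argument of Albin~\cite{Albin}
for expansions at the boundary.

\smallskip

We are concerned with $d=6$ and a connection $A$, smooth on all of $M$, that
is Yang--Mills for $g_+$. Following~\cite{GLWZ1,GLWZ2}, its \emph{regulated}
and \emph{renormalized energies} are
\begin{equation}\label{defn}
E_\ve:=\frac14\int_{M_\ve}\dV(g_+)\,|F|^2_{g_+}\, ,\qquad
\Eren:=\frac{\ext}{\ext\ve}\big(\ve E_\ve\big)\Big|_{\ve=0}\, .
\end{equation}
For any metric $g$ and connection $A$ on a six-manifold, put $j:=j[A,g]$ and
\begin{multline}\label{integrand}
\cE^g:=\Tr\Big(-j^aj_a-\tfrac12(\nabla^cF^{ab})\nabla_cF_{ab}
+6F^{ab}P_a{}^cF_{bc}-3F^{ab}\nabla_aj_b\\
+F^{ab}W^c{}_{ab}{}^dF_{dc}+2F^{ab}F^c{}_aF_{bc}\Big)\, ,
\end{multline}
where $P$ and $W$ are the Schouten and Weyl tensors of $g$. We shall prove
the following.

\begin{theorem}\label{main}
The scalar~\eqref{integrand} is a pointwise conformal invariant:
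$\Omega^6\cE^{\Omega^2g}=\cE^g$ for every smooth $\Omega>0$. If
$(M^6_+,g_+)$ is Poincar\'e--Einstein and $A$ is a smooth connection over
$M$ with $j[A,g_+]=0$ on $M_+$, then $\ve E_\ve$ extends smoothly to $\ve=0$
and
\begin{equation}\label{formula}
\Eren=\frac14\int_M\dV(g)\,\cE^g
\end{equation}
for every compactified metric $g$.
\end{theorem}

This is~\cite[Theorem 1.1]{GLWZ2}, except that there $|F|^2_{g_+}$ and the
energy density of the induced boundary connection are both required to be
nowhere zero. Those authors suggested that the requirement might be relaxed.
It enters because their proof, the only earlier one known to us, follows the
Chang--Qing--Yang strategy: it constructs a special compactification by
solving a Schr\"odinger equation whose potential involves division by
$|F|_{g_+}$. That step needs resolvent and scattering theory, and the
conformal invariance of $\cE$ is imported from a holographic construction on
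seven-manifolds~\cite{GLWZ1}.

From~\cite{CKLTY} we borrow the idea of evaluating the invariant directly on
the Einstein metric; in gravity the same idea appears in~\cite{Maldacena}.
The theorems of~\cite{CKLTY} do not cover an auxiliary connection, and
adapting their method would call for an ambient extension of $A$ and a parity
analysis of the expansions of $g_+$ and $A$. Two observations make all of
this unnecessary.

The first is that $\cE$ has a three-term expression in terms of the
Yang--Mills stress tensor, from which its invariance can be read off. This is
the content of Section~\ref{energy}. The second is that, once the invariant
is evaluated on~$g_+$, the singular part of the resulting divergence has flux
through $\partial M_\ve$ \emph{exactly} equal to $4\ve\,\ext E_\ve/\ext\ve$.
So the derivative in~\eqref{defn} appears before any limit is taken.
Recognizing a flux as the derivative of an energy is a familiar device from
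monotonicity formul\ae\ such as Price's~\cite{Price}. One boundary term
remains, and it vanishes because $\cE^g$ has no pole at $\partial M$. These
steps, which complete the proof, occupy Section~\ref{renorm}.
Section~\ref{examples} is not needed for the proof; it applies the result to
hyperbolic space.

\subsection{Conventions}

From now on $d=6$. We use abstract indices, with the sign conventions
of~\cite{GLWZ2}. The symbol $\nabla$ stands for the Levi-Civita connection
coupled to $A$, and $\Delta:=\nabla^a\nabla_a$. On a bundle-valued vector
field,
\[
[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d+F_{ab}v^c\, .
\]
With $J:=P_a{}^a$ we have $Ric_{ab}=R_{ca}{}^c{}_b=4P_{ab}+Jg_{ab}$ and
\begin{equation}\label{Riem}
R_{abcd}=W_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}\, .
\end{equation}
In particular $P^{g_+}=-\frac12g_+$. For endomorphisms we write
$\langle X,Z\rangle:=-\Tr(XZ)$, and we set $|j|^2:=\langle j^a,j_a\rangle$.
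This pairing is symmetric and parallel; it need not be definite.

A hat marks quantities belonging to $\hat g=\Omega^2g$, and
$\Upsilon:=\ext\log\Omega$. We use three standard transformation laws, in
which $\omega$ is any one-form:
\begin{align}
\hat P_{ab}&=P_{ab}-\nabla_a\Upsilon_b+\Upsilon_a\Upsilon_b
-\tfrac12|\Upsilon|^2g_{ab}\, ,\label{Plaw}\\
\Omega^6\,\hat\nabla^a\omega_a&=\nabla^a(\Omega^4\omega_a)\, ,\label{divlaw}\\
\Omega^2\,\hat\jmath_b&=j_b+2\Upsilon^aF_{ab}\, .\label{jlaw}
\end{align}
For the first, see for example~\cite[Section 2.1]{GPS}. The other two follow
from the coordinate formula for the divergence of a differential form,
because $\dV(\hat g)=\Omega^6\dV(g)$.

\section{The Energy Integrand}\label{energy}

In this section $g$ and $A$ are arbitrary, and everything is local. Define
\begin{align*}
S_{ab}&:=\langle F_{ac},F_b{}^c\rangle\, ,&
T_{ab}&:=S_{ab}-\tfrac14|F|^2g_{ab}\, ,\\
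V_a&:=\langle F_{ab},j^b\rangle\, ,&
Y_a&:=2V_a+\tfrac14\nabla_a|F|^2\, .
\end{align*}
The symmetric tensor $T$ is the Yang--Mills \emph{stress tensor}. The Bianchi
identity gives
$\langle F^{ac},\nabla_aF_{bc}\rangle=\frac14\nabla_b|F|^2$, so the trace and
divergence of $T$ are
\begin{equation}\label{stress}
T_a{}^a=-\tfrac12|F|^2\, ,\qquad \nabla^aT_{ab}=V_b\, .
\end{equation}

We first shorten the integrand. The tool is the usual Weitzenb\"ock formula,
which also appears as~\cite[Lemma 2.5]{GLWZ2} and which we rederive.

\begin{lemma}\label{short}
For every metric and connection on a six-manifold,
\begin{equation}\label{threeterm}
\cE^g=\nabla^aY_a+4P^{ab}T_{ab}-|j|^2\, .
\end{equation}
\end{lemma}

\begin{proof}
Apply the Bianchi identity and then commute derivatives:
\begin{align*}
-\tfrac12\Tr F^{ab}\Delta F_{ab}&=\Tr F^{ab}\nabla^c\nabla_aF_{bc}\\
&=\Tr F^{ab}\big(-\nabla_aj_b+R^c{}_{ab}{}^dF_{dc}+Ric_a{}^cF_{bc}
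+[F^c{}_a,F_{bc}]\big)\, .
\end{align*}
Since $\Tr F^{ab}P_a{}^cF_{bc}=P^{ab}S_{ab}$, the last three terms are, by
Equation~\eqref{Riem} and the skew symmetry of $F$,
\begin{align*}
\Tr F^{ab}R^c{}_{ab}{}^dF_{dc}
&=\Tr F^{ab}W^c{}_{ab}{}^dF_{dc}-2P^{ab}S_{ab}\, ,\\
\Tr F^{ab}Ric_a{}^cF_{bc}&=4P^{ab}S_{ab}+J|F|^2\, ,\\
\Tr F^{ab}[F^c{}_a,F_{bc}]&=2\Tr F^{ab}F^c{}_aF_{bc}\, .
\end{align*}
So the last two terms of~\eqref{integrand} add up to
\[
\tfrac12\langle F^{ab},\Delta F_{ab}\rangle-\langle F^{ab},\nabla_aj_b\rangle
-2P^{ab}S_{ab}-J|F|^2\, .
\]
Including the other four gives
\[
\cE^g=\tfrac14\Delta|F|^2+|j|^2+2\langle F^{ab},\nabla_aj_b\rangle
+4P^{ab}S_{ab}-J|F|^2\, .
\]
This is~\eqref{threeterm}, because
$\nabla^aV_a=|j|^2+\langle F^{ab},\nabla_aj_b\rangle$.
\end{proof}

The next lemma is the first assertion of Theorem~\ref{main}. It is due
to~\cite{GLWZ1,GLWZ2}. The invariance of the corresponding integral over a
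closed manifold goes back to~\cite{BG,GPS}; see also~\cite{BT} for the
abelian case. Equation~\eqref{threeterm} allows a direct check.

\begin{lemma}\label{invariance}
If $\hat g=\Omega^2g$, then $\Omega^6\cE^{\hat g}=\cE^g$.
\end{lemma}

\begin{proof}
We have $|F|^2_{\hat g}=\Omega^{-4}|F|^2$ and
$\hat T_{ab}=\Omega^{-2}T_{ab}$. Equation~\eqref{jlaw} gives
$\Omega^4\hat V_a=V_a+2S_{ab}\Upsilon^b$, and so
\[
\Omega^4\hat Y_a=Y_a+4S_{ab}\Upsilon^b-|F|^2\Upsilon_a
=Y_a+4T_{ab}\Upsilon^b\, .
\]
By~\eqref{Plaw}--\eqref{jlaw} and~\eqref{stress}, the three terms
of~\eqref{threeterm} therefore transform as
\begin{align*}
\Omega^6\,\hat\nabla^a\hat Y_a
&=\nabla^aY_a+4T^{ab}\nabla_a\Upsilon_b+4V_a\Upsilon^a\, ,\\
4\,\Omega^6\hat P^{ab}\hat T_{ab}
&=4P^{ab}T_{ab}-4T^{ab}\nabla_a\Upsilon_b+4S_{ab}\Upsilon^a\Upsilon^b\, ,\\
-\Omega^6|\hat\jmath\,|^2_{\hat g}
&=-|j|^2-4V_a\Upsilon^a-4S_{ab}\Upsilon^a\Upsilon^b\, .
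\end{align*}
On adding these, all terms containing $\Upsilon$ cancel.
\end{proof}

\section{Renormalization}\label{renorm}

Now let $g_+$ and $A$ be as in Theorem~\ref{main}. Let $g=\sigma^2g_+$ be any
compactified metric, and put $n:=\ext\sigma$. Unlabeled norms and derivatives
refer to $g$.

\begin{lemma}\label{bulk}
On $M_+$,
\begin{equation}\label{key}
\cE^g=\frac{|F|^2}{\sigma^2}+\nabla^a\Big(\frac{|F|^2}{\sigma}\,n_a\Big)
+\frac14\Delta|F|^2\, .
\end{equation}
\end{lemma}

\begin{proof}
For the metric $g_+$ we have $j=0$ and $P=-\frac12g_+$.
Equations~\eqref{threeterm} and~\eqref{stress} thus give
\[
\cE^{g_+}=|F|^2_{g_+}+\tfrac14\Delta^{g_+}|F|^2_{g_+}\, .
\]
Now $|F|^2_{g_+}=\sigma^4|F|^2$, so Lemma~\ref{invariance} and
Equation~\eqref{divlaw}, with $\Omega=\sigma^{-1}$, yield
\[
\cE^g=\sigma^{-6}\cE^{g_+}
=\sigma^{-2}|F|^2
+\tfrac14\nabla^a\big(\sigma^{-4}\nabla_a(\sigma^4|F|^2)\big)\, .
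\qedhere
\]
\end{proof}

The left side of~\eqref{key} is smooth on $M$, so the poles on the right must
cancel. This supplies the only boundary information we need. An equivalent
identity is obtained by a different route in~\cite[Lemma 5.2]{GLWZ2}.

\begin{lemma}\label{boundary}
Along $\partial M$ we have $\nabla_n|F|^2=-\frac23(\Delta\sigma)|F|^2$. If
$\sigma$ is geodesic, then $\nabla_n|F|^2=0$ along $\partial M$.
\end{lemma}

\begin{proof}
Since $J^{g_+}=-3$, the trace of~\eqref{Plaw} with $\Omega=\sigma^{-1}$ reads
\begin{equation}\label{trace}
3\big(|n|^2-1\big)=\sigma\big(\Delta\sigma+\sigma J\big)\, .
\end{equation}
Expand the divergence in~\eqref{key}, multiply by $\sigma$, and
use~\eqref{trace} to get
\[
\sigma\big(\cE^g-\tfrac14\Delta|F|^2\big)
=\nabla_n|F|^2+\big(\tfrac23\Delta\sigma-\tfrac13\sigma J\big)|F|^2\, .
\]
Both sides are smooth on $M$, and the first claim follows on setting
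$\sigma=0$. If $|n|=1$ near $\partial M$, then~\eqref{trace} shows that
$\Delta\sigma=-\sigma J$ there, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{invariance}, the right side of~\eqref{formula} is the same for
all compactified metrics. We may therefore take $\sigma$ to be the geodesic
defining function used in~\eqref{defn}. For small $\ve$, the inward unit
normal to $\partial M_\ve$ is then $n$. Write $\bar g_\ve$ for the metric that
$g$ induces on $\partial M_\ve$.

The first term on the right of~\eqref{key} has integral
\[
\int_{M_\ve}\dV(g)\,\frac{|F|^2}{\sigma^2}=4E_\ve\, .
\]
For the second, use the divergence theorem and then compare with the
derivative of the last display, computed by the coarea formula:
\[
\int_{M_\ve}\dV(g)\,\nabla^a\Big(\frac{|F|^2}{\sigma}\,n_a\Big)
=-\frac1\ve\int_{\partial M_\ve}\dV(\bar g_\ve)\,|F|^2
=4\ve\,\frac{\ext E_\ve}{\ext\ve}\, .
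\]
Applying the divergence theorem to the third term as well, we find that for
all small $\ve>0$,
\begin{equation}\label{exact}
\frac{\ext}{\ext\ve}\big(\ve E_\ve\big)
=\frac14\int_{M_\ve}\dV(g)\,\cE^g
+\frac1{16}\int_{\partial M_\ve}\dV(\bar g_\ve)\,\nabla_n|F|^2\, .
\end{equation}
Both integrands are smooth on $M$. Hence the right side is smooth up to
$\ve=0$, and so is its primitive $\ve E_\ve$. At $\ve=0$ the last integral
vanishes by Lemma~\ref{boundary}, leaving~\eqref{formula}.
\end{proof}

\begin{remark}
The proof shows that $E_\ve=c/\ve+\Eren+O(\ve)$ for some constant~$c$, and
that $\Eren$ is independent of the boundary metric $\bar g$. So the absence
of a logarithm and the invariance of $\Eren$, both known from~\cite{GLWZ1},
come out of the argument and were not assumed.
\end{remark}

\section{Examples}\label{examples}

Equation~\eqref{threeterm} also gives a formula for $\Eren$ with only one
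derivative of the curvature. By~\eqref{jlaw}, the Yang--Mills equation for
$g_+$ says that $2n^aF_{ab}=\sigma j_b$, so $n^aV_a=0$ along $\partial M$.
Also $|n|=1$ there, by~\eqref{trace}. Integrating~\eqref{threeterm} and using
Lemma~\ref{boundary}, we obtain, for any compactified metric,
\begin{equation}\label{firstorder}
\Eren=\int_M\dV(g)\Big(P^{ab}T_{ab}-\frac14|j|^2\Big)
+\frac1{24}\int_{\partial M}\dV(\bar g)\,(\Delta\sigma)|F|^2\, .
\end{equation}
We apply this to the hyperbolic metric $g_+=4\delta/(1-r^2)^2$ on the unit
ball $B\subset{\mathbb R}^6$, where $\delta$ is the Euclidean metric and
$r=|x|$.

\subsection{The Hemisphere}

The choice $\sigma=(1-r^2)/(1+r^2)$ makes $(B,g)$ a unit round hemisphere.
Then $P=\frac12g$ and $\Delta\sigma=-6\sigma$, so~\eqref{firstorder} and
\eqref{stress} give
\[
\Eren=-\frac14\int_B\dV(g)\,\big(|F|^2+|j|^2\big)\, .
\]
The pairing $\langle\,\cdot\,,\cdot\,\rangle$ is positive definite on
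skew-adjoint endomorphisms, so we have the following consequence.

\begin{corollary}
Let $A$ be a Yang--Mills connection on hyperbolic six-space that is smooth on
the closed ball and preserves a positive definite bundle metric. Then
$\Eren\le0$, with equality exactly when $A$ is flat.
\end{corollary}

\subsection{A Maxwell Field}

The choice $\sigma=(1-r^2)/2$ gives $g=\delta$ and $\Delta\sigma=-6$, so that
\[
\Eren=-\frac14\int_B\dV(\delta)\,|j|^2
-\frac14\int_{S^5}\dV(\bar g)\,|F|^2\, .
\]
As a check, take the $U(1)$ solution of~\cite[Section 6.2]{GLWZ2},
\[
iF_{ab}=(2-r^2)\varphi_{ab}-x_a\psi_b+x_b\psi_a\, ,\qquad
\psi_b:=x^a\varphi_{ab}\, ,
\]
where $\varphi$ is a constant real two-form. Here $|j|^2=64|\psi|^2$, while
$|F|^2=|\varphi|^2-2|\psi|^2$ on $S^5$. The mean of $|\psi|^2$ over the
sphere of radius $r$ is $r^2|\varphi|^2/6$. Hence
\[
\Eren=-\frac14\Big(\frac43+\frac23\Big){\rm Vol}(S^5)\,|\varphi|^2
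=-\frac12\,{\rm Vol}(S^5)\,|\varphi|^2\, ,
\]
which is the value computed in~\cite{GLWZ2} directly from the definition. For
$\varphi=\ext x^1\wedge\ext x^2$ the boundary curvature vanishes on a great
circle. That solution is thus covered by Theorem~\ref{main}, although it
fails the non-vanishing hypotheses of~\cite{GLWZ2}.

\end{document}
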